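\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\tX}{\widetilde X}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear competition processes with unequal birth rates and immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many linear birth processes, each of which loses individuals at a rate given by a linear function of the others. Popov, Shcherbakov and Volkov identified the surviving components when the birth rates are equal and there is no immigration. We remove both assumptions. On every interaction graph, each component either grows exponentially at its own birth rate or vanishes at arbitrarily large times, and one survivor can attack another only if the latter has a strictly larger birth rate. The process settles into one of an explicit list of limit configurations, unless the graph contains a cycle of one-way interactions between components with immigration and equal birth rates. Such cycles are a real obstruction: the conjecture of the same authors on the model with immigration fails on every directed cycle of length at least three. It holds whenever each directed cycle has a reciprocated edge.
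\end{abstract}

\section{Introduction}

A linear birth process, with or without immigration, grows exponentially once it has left zero. When several such processes remove each other's individuals, one obtains a competition process in the sense of Reuter~\cite{Reuter} and Iglehart~\cite{Iglehart}. The basic question about its long term behaviour is which components survive.

Two results are known for the model in which the removal rates are linear in the other components. Shcherbakov and Volkov~\cite{ShV} considered two components that attack each other, with possibly different birth rates and with immigration. For positive birth rates they showed that one component tends to infinity, while the other eventually oscillates between $0$ and $1$. Popov, Shcherbakov and Volkov~\cite{PSV} considered any number of components and any directed interaction graph, but with a common birth rate and without immigration. Their main theorem says that the survivors do not interact, and lists the sets that can survive. In Appendix~3 of~\cite{PSV} they conjectured that, with immigration, a set of non-interacting components still escapes to infinity and pins all the others to $\{0,1\}$. We are not aware of later progress on this conjecture. Survival in a related system of urns with annihilation is studied in~\cite{AGJM}.

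In this paper the graph, the positive birth rates and the immigration rates are all arbitrary. We find the exact exponential order of each survivor and show that interacting survivors must be ordered by their birth rates. We also show that the process can fail to settle only because of a cycle of one-way interactions along which the birth rate is constant. Hence it settles on every graph if the birth rates are distinct, and for all birth rates if the interactions are mutual or acyclic. On the other hand, the conjecture of~\cite{PSV} is false in general. On a directed cycle the components can displace each other for ever, in a way reminiscent of the cyclic competition of May and Leonard~\cite{ML}. This happens even on cycles of even length, where limit configurations of the conjectured form exist.

The main difficulty is to exclude that a component stays positive while its births are almost balanced by removals. In~\cite{PSV} this is done with semimartingales built from eigenvectors of the interaction matrix. We use a lattice version of Liouville's formula instead. The removal rate of a component does not depend on that component, so the drift has constant positive divergence, and the probability of each interior state decays at an explicit exponential rate. We combine this with a bound, uniform in the initial state, on the influence of immigrants that arrive while under attack. As in~\cite{AGJM}, L\'evy's zero--one law then turns uniform bounds into almost sure statements.

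Section~\ref{sec-main} contains the model and the results, and Section~\ref{sec-prelim} the basic estimates. The theorems are deduced in Section~\ref{sec-proofs} from three lemmas, which are proved in Section~\ref{sec-lemmas}. In the appendix we show that deciding whether the process settles almost surely is coNP-hard.

\section{The model and the main results}\label{sec-main}

Let $V=\{1,\dots,N\}$, let $\Z_+=\{0,1,2,\dots\}$, and let $\be_i$ be the $i$-th unit vector. We write $x>0$ if all coordinates of $x$ are positive. Fix birth rates $\alpha_i>0$, immigration rates $\lambda_i\ge0$, and a non-negative matrix $(a_{ij})$ with zero diagonal. The \emph{linear competition process} (LCP) is the continuous time Markov chain $X(t)\in\Z_+^N$ with transition rates
\begin{equation}\label{rates}
q_{xy}=\begin{cases}
\alpha_ix_i+\lambda_i,& y=x+\be_i,\\
\Big(\sum_{j}a_{ij}x_j\Big)1_{\{x_i>0\}},& y=x-\be_i.
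\end{cases}
\end{equation}
It does not explode, being dominated by independent linear birth processes with immigration. The model of~\cite{PSV} is the case $\alpha_i\equiv\alpha$, $\lambda_i\equiv0$.

\begin{definition}
We say that $j$ \emph{attacks} $i$, and write $j\to i$, if $a_{ij}>0$. These edges form a directed graph $G$ on $V$. An edge $j\to i$ is \emph{reciprocated} if also $i\to j$. For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ that are attacked by a vertex of $S$.
\end{definition}

\begin{definition}
A set $S\subseteq V$ is \emph{admissible} if $\alpha_j<\alpha_i$ whenever $i,j\in S$ and $j\to i$. A directed cycle of $G$ is \emph{neutral} if none of its edges is reciprocated, and its vertices all have the same birth rate and positive immigration rates.
\end{definition}

\begin{definition}
The set of \emph{survivors} and the \emph{residual set} are
\[
\I=\{i:\ X_i(t)>0\text{ for all large }t\},\qquad
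\Res=\{k\notin \I\cup\partial\I:\ \lambda_k>0\}.
\]
The process \emph{settles} if $\Res=\emptyset$.
\end{definition}

Our main result needs no further assumption on the parameters.

\begin{theorem}\label{T1}
For every initial state, the following hold almost surely.
\begin{itemize}
\item[(i)] The limits $W_i=\lim_{t\to\infty}e^{-\alpha_it}X_i(t)$ exist and are finite, and $W_i>0$ if and only if $i\in\I$.
\item[(ii)] The set $\I$ is admissible.
\item[(iii)] If $k\notin\I\cup\Res$, then $\int_0^\infty X_k(t)\,dt<\infty$ and
\[
\liminf_{t\to\infty}X_k(t)=0,\qquad \limsup_{t\to\infty}X_k(t)=1_{\{\lambda_k>0\}}.
\]
\item[(iv)] Every non-empty $U\subseteq\Res$ that is not attacked from $\Res\setminus U$ contains a neutral cycle.
\end{itemize}
In particular, if $G$ has no neutral cycle, then the process settles almost surely.
\end{theorem}

The next theorem lists the limit configurations.

\begin{theorem}\label{T2}
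Let $X(0)>0$ and $J\subseteq V$. The process settles with $\I=J$ with positive probability if and only if
\begin{itemize}
\item[(a)] $J$ is admissible;
\item[(b)] every $k$ with $\lambda_k>0$ belongs to $J\cup\partial J$;
\item[(c)] every vertex outside $J$ can be reached from $J$ by a directed path.
\end{itemize}
\end{theorem}

\begin{remark}
If the birth rates are equal, a set is admissible exactly when it spans no edge. Condition (c) says that $J$ meets each strongly connected component of $G$ that has no incoming edge. So for $\alpha_i\equiv\alpha$ and $\lambda_i\equiv0$ we recover the main theorem of~\cite{PSV}. (The strongly connected subgraphs in its statement are to be read as source subgraphs.)

For $\alpha_i\equiv\alpha$ and general $\lambda_i$, the conjecture of~\cite{PSV} asserts that the components tending to infinity form a set satisfying (a)--(c), and that the others have lower limit $0$ and upper limit $1$. The upper limit has to be replaced by $0$ when $\lambda_k=0$. With this correction, Theorems~\ref{T1} and~\ref{T2} show that the conjecture holds for given parameters and $X(0)>0$ if and only if the process settles almost surely.
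\end{remark}

Neutral cycles can indeed prevent settling.

\begin{theorem}\label{T3}
Let $G$ be a directed cycle of length $N\ge3$, let the birth rates be equal, and let all $\lambda_i>0$. For every initial state $\P(\I=\emptyset)>0$, and $\P(\I=\emptyset)=1$ if $N$ is odd. In particular, the conjecture of~\cite{PSV} fails on $G$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] The conjecture of~\cite{PSV}, corrected as above, holds if every directed cycle of $G$ has a reciprocated edge.
\item[(b)] If the birth rates are pairwise distinct, the LCP settles almost surely on every graph.
\item[(c)] Suppose that $G$ has no reciprocated edge, and fix the $\alpha_i$ and $a_{ij}$. The LCP settles almost surely for all immigration rates and all initial states if and only if $G$ has no directed cycle on which the birth rate is constant.
\end{itemize}
\end{corollary}

\begin{proof}
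All but the necessity in (c) follows from Theorem~\ref{T1}. For the necessity, take a shortest directed cycle on which the birth rate is constant. It has length at least three and no chord. Put $\lambda_i=1$ on this cycle and $\lambda_i=0$ elsewhere, start from $X(0)=0$, and apply Theorem~\ref{T3}.
\end{proof}

\begin{remark}
With equal birth rates and all $\lambda_i>0$, the sets in Theorem~\ref{T2} are the \emph{kernels} of $G$, that is, the sets that span no edge and attack every other vertex. The hypothesis of Corollary~\ref{cor}(a) is Duchet's sufficient condition for a kernel to exist~\cite{Duchet}. An odd directed cycle has no kernel. An even one has two, and yet the process may reach neither.
\end{remark}

\begin{example}
Let $N=2$, with the single edge $1\to2$ and $X(0)>0$. If $\alpha_2\le\alpha_1$, then $\I=\{1\}$ almost surely. If $\alpha_2>\alpha_1$, then both $\{1\}$ and $\{1,2\}$ occur with positive probability.
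\end{example}

\begin{example}
Let $G$ be a directed triangle with all $\lambda_i>0$. If $\alpha_1=\alpha_2=\alpha_3$, there is almost surely no survivor. For all other birth rates the process settles, and $\I=\{i,j\}$ for an edge $j\to i$ with $\alpha_j<\alpha_i$.
\end{example}

\section{Preliminaries}\label{sec-prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on the parameters of the model, but never on the initial state.

\subsection{The model semimartingales}

Let $(\alpha,\lambda)$ be one of the pairs $(\alpha_i,\lambda_i)$. Let $Y(t)\in\Z_+$ be an adapted process with $Y(0)=n$, which jumps up by one at rate at most $\alpha Y(t)+\lambda$ and down by one at rate $\beta(t)$. Computing the drift shows that
\begin{equation}\label{super}
e^{-\alpha t}\Big(Y(t)+\frac\lambda\alpha\Big)+\int_0^te^{-\alpha s}\beta(s)\,ds
\end{equation}
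is a non-negative local supermartingale, and hence a supermartingale. Therefore $e^{-\alpha t}Y(t)$ has a finite limit almost surely, and
\begin{equation}\label{means}
\E Y(t)\le\Big(n+\frac\lambda\alpha\Big)e^{\alpha t},\qquad
\E\int_0^\infty e^{-\alpha s}\beta(s)\,ds\le n+\frac\lambda\alpha .
\end{equation}
Any two jumps of $Y$ from $1$ to $0$ are separated by a jump from $0$ to $1$, and the latter occur at rate at most $\lambda$. Hence, for $T,\eps>0$,
\begin{equation}\label{levelone}
\E\int_0^T\beta(t)1_{\{Y(t)=1\}}dt\le1+\lambda T,\qquad
\E\int_0^\infty e^{-\eps t}\beta(t)1_{\{Y(t)=1\}}dt\le1+\frac\lambda\eps ,
\end{equation}
where the second bound follows from the first by integration by parts.

\begin{proposition}\label{P-growth}
Let $n\ge1$, and suppose that the upward rate equals $\alpha Y+\lambda$ until a stopping time $\tau\le\infty$. Put $b=\E\int_0^\tau e^{-\alpha s}\beta(s)\,ds$. Then
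\[
\P\big(n/2\le e^{-\alpha t}Y(t)\le2n\text{ for all finite }t\le\tau\big)\ge1-\frac{C(1+b)}n .
\]
\end{proposition}

\begin{proof}
We may assume that $n\ge2\lambda/\alpha$. For $t\le\tau$,
\[
e^{-\alpha t}Y(t)=n+\frac\lambda\alpha(1-e^{-\alpha t})-\int_0^te^{-\alpha s}\beta(s)\,ds+M(t),
\]
where $M$ is a martingale with $M(0)=0$. By~\eqref{means},
\[
\E\langle M\rangle_\tau=\E\int_0^\tau e^{-2\alpha s}\big(\alpha Y(s)+\lambda+\beta(s)\big)ds\le Cn .
\]
By Doob's inequality, $\sup_{t\le\tau}|M(t)|>n/4$ has probability at most $C/n$. By Markov's inequality, the integral term exceeds $n/4$ with probability at most $4b/n$.
\end{proof}

\subsection{A bound on the transition probabilities}

In this subsection $S\subseteq V$, and $Y(t)\in\Z_+^S$ is the LCP with the parameters restricted to $S$, except that each positive component $Y_i$ has an additional death rate $\xi_i(t)\ge0$. The $\xi_i$ are deterministic and piecewise constant, and the constants below do not depend on them. We start from $Y(0)=y>0$ and let $\sigma$ be the first time at which a component vanishes. Put $\alpha_S=\sum_{i\in S}\alpha_i$.

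\begin{proposition}\label{P-Liouville}
For all $t\ge0$ and $z>0$ we have $\P(\sigma>t,\,Y(t)=z)\le e^{-\alpha_St}$.
\end{proposition}

\begin{proof}
The total rate of leaving $z$ at time $s$ is
\[
q_s(z)=\sum_{i\in S}\Big(\alpha_iz_i+\lambda_i+\sum_{j\in S}a_{ij}z_j+\xi_i(s)\Big).
\]
The rate from $z-\be_i$ to $z$ is $\alpha_i(z_i-1)+\lambda_i$. Since $a_{ii}=0$, the rate from $z+\be_i$ to $z$ is $\sum_ja_{ij}z_j+\xi_i(s)$. So the rates leading into $z$ add up to $q_s(z)-\alpha_S$.

Let $p^{m}_t(z)$ be the probability that $\sigma>t$, $Y(t)=z$, and there are fewer than $m$ jumps by time $t$. Put $Q(s,t)=\int_s^tq_u(z)\,du$. Suppose that $p^m_s(\cdot)\le e^{-\alpha_Ss}$ for all $s$, which is trivial for $m=0$. Decomposing according to the last jump gives
\[
p^{m+1}_t(z)\le e^{-Q(0,t)}+\int_0^te^{-\alpha_Ss}\big(q_s(z)-\alpha_S\big)e^{-Q(s,t)}ds=e^{-\alpha_St},
\]
because the integrand is the derivative in $s$ of $e^{-\alpha_Ss-Q(s,t)}$. It remains to let $m\to\infty$.
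\end{proof}

\begin{remark}
Counting the lattice points in a box and using Fatou's lemma, we get
\[
\P\Big(\sigma=\infty,\ \lim_{t\to\infty} e^{-\alpha_it}Y_i(t)<w_i\text{ for all }i\in S\Big)\le\prod_{i\in S}w_i .
\]
So all these limits are positive on $\{\sigma=\infty\}$. Together with~\eqref{means}, this already shows that $\sigma<\infty$ almost surely unless $S$ is admissible, which contains the extinction lemmas of~\cite{PSV}.
\end{remark}

To handle immigration we need a bound that involves only one coordinate of the initial state.

\begin{proposition}\label{P-small}
For all $p\in S$, $t\ge0$ and $m>0$,
\[
\P(\sigma>t,\ Y_p(t)\le m)\le C\,y_p\,\big(me^{-\alpha_pt}\big)^{1/N}.
\]
\end{proposition}

\begin{proof}
The vertices from which $p$ can be reached within $S$, together with $p$, evolve autonomously. Discarding the other vertices can only increase $\sigma$. We may therefore assume that each $j\in S\setminus\{p\}$ has a directed path to $p$ in $S$.

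Put $f_j(s)=\E[Y_j(s);\sigma>s]$, and note that $Y_j(s)\ge1$ on $\{\sigma>s\}$. By the first bound in~\eqref{means}, applied from time $u$, we have $f_j(s)\le Cf_j(u)$ for $0\le u\le s\le1$. If $j\to l$ in $S$ and $s+1/N\le1$, then the second bound, applied to $Y_l$ from time $s$, gives
\[
a_{lj}\int_s^{s+1/N}f_j(u)\,du\le Cf_l(s).
\]
Hence $f_j(s+1/N)\le Cf_l(s)$. Iterating along a shortest path from $j$ to $p$, we obtain
\begin{equation}\label{ancestors}
f_j(1)\le Cy_p\qquad\text{for all }j\in S.
\end{equation}

Let $M=(me^{-\alpha_pt})^{-1/N}$. The claim is trivial if $m<1$, and holds with a large $C$ if $m\ge1>t$ or if $M<1$. So let $t\ge1$ and $M\ge1$. By~\eqref{means}, \eqref{ancestors} and Markov's inequality,
\[
\P\big(\sigma>t,\ Y_j(t)>Me^{\alpha_jt}\big)\le Cy_p/M .
\]
At most $mM^{N-1}e^{(\alpha_S-\alpha_p)t}$ states $z>0$ satisfy $z_p\le m$ and $z_j\le Me^{\alpha_jt}$ for all $j\ne p$. By Proposition~\ref{P-Liouville}, together they contribute at most $mM^{N-1}e^{-\alpha_pt}=1/M$.
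\end{proof}

\subsection{Screened processes}

An immigrant that arrives under heavy attack is usually removed before it does anything. The following process ignores the exceptions.

\begin{definition}
Let $S\subseteq V$. A state $x$ is \emph{$S$-regular} if $x_i>0$ for $i\in S$ and $x_k\le1$ for $k\in\partial S$. The \emph{$S$-screened process} $\tX$ starts from such a state and has the rates~\eqref{rates}, with two changes for every $k\in\partial S$: the jump of the $k$-th component from $1$ to $2$ is deleted, and $a_{ik}$ is replaced by $0$ for all $i$. We write $\sigma_S$ for the first time at which a component in $S$ vanishes, and put
\[
\nu(t)=\sum_{k\in\partial S}\tX_k(t).
\]
\end{definition}

We shall also let $S$ change at jump times, by a rule that depends only on the past and keeps the current state $S$-regular. In either case the deleted transitions have total rate at most $C\nu(t)$. We can couple $X$ and $\tX$ so that they agree until the first deleted transition occurs; given $\tX$, the hazard rate of that time is the total deleted rate. Hence, for a stopping time $\tau\le\infty$ and a set $E$ of trajectories determined by their restriction to $[0,\tau]$,
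\begin{equation}\label{compare}
\P(X\in E)\ge\E\Big[\exp\Big(-C\int_0^\tau\nu(t)\,dt\Big);\ \tX\in E\Big].
\end{equation}
If $\tX\in E$ almost surely, Jensen's inequality gives
\begin{equation}\label{jensen}
\P(X\in E)\ge\exp\Big(-C\,\E\int_0^\tau\nu(t)\,dt\Big).
\end{equation}

\section{Proofs of theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{T1}}

We use two lemmas, whose proofs are in Section~\ref{sec-lemmas}.

\begin{lemma}\label{L-stage}
For the $S$-screened process started from any $S$-regular state,
\begin{itemize}
\item[(a)] $\lim_{t\to\infty}e^{-\alpha_pt}\tX_p(t)>0$ for all $p\in S$, almost surely on $\{\sigma_S=\infty\}$;
\item[(b)] $\E\int_0^{\sigma_S}\nu(t)\,dt\le C$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L-survivor}
If all $\lambda_i>0$ and $G$ has no neutral cycle, then $\I\ne\emptyset$ almost surely, for every initial state.
\end{lemma}

\paragraph{Part (i).}
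The limits exist by~\eqref{super}, and $W_i>0$ clearly implies $i\in\I$. For the converse, let
\[
F=\{X_i(t)>0\text{ for all }t\ge0,\ W_i=0\}.
\]
We claim that $\P_x(F^c)\ge c^{|S|}$ whenever $i\in S$ and $x$ is $S$-regular, where $c\in(0,1)$ is fixed. Indeed, by Lemma~\ref{L-stage} and~\eqref{jensen} with $\tau=\sigma_S$, with probability at least $c$ the process $X$ does one of the following:
\begin{itemize}
\item $\sigma_S=\infty$ and $W_i>0$;
\item $\sigma_S<\infty$ and $X_k(\sigma_S)\le1$ for all $k\in\partial S$.
\end{itemize}
In the second case let $j\in S$ be the component that has vanished. If $j=i$, then $F$ fails. Otherwise put $S'=S\setminus\{j\}$. Since $\partial S'\subseteq\partial S\cup\{j\}$, the state $X(\sigma_S)$ is $S'$-regular. The claim follows by the strong Markov property and induction on $|S|$.

Every state is $S$-regular when $S$ is its support. Hence $\P_x(F)\le1-c^N$ for all $x$, and the conditional probability of $F$ given the past never exceeds $1-c^N$. L\'evy's zero--one law gives $\P_x(F)=0$. Applying this at all integer times, we conclude that $\P(i\in\I,\,W_i=0)=0$.

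\paragraph{Part (ii).}
Let $i,j\in\I$ and $j\to i$. For large $t$ the death rate of $X_i$ is at least $a_{ij}X_j(t)$, so $\int_0^\infty e^{-\alpha_it}X_j(t)\,dt<\infty$ by~\eqref{means}. Since $W_j>0$, this forces $\alpha_j<\alpha_i$.

\paragraph{Part (iii).}
If $k\notin\I$ and $\lambda_k=0$, then $X_k$ is absorbed at zero. It remains to consider $k\in\partial\I$ with $\lambda_k>0$. Take $j\in\I$ with $j\to k$. By~\eqref{levelone},
\[
\int_0^\infty e^{-\alpha_jt}X_j(t)1_{\{X_k(t)=1\}}dt<\infty .
\]
As $W_j>0$, the total time that $X_k$ spends at $1$ is finite. The process counting the jumps of $X_k$ from $1$ to $2$ therefore has a finite compensator, so there are finitely many such jumps. Since $X_k$ vanishes at arbitrarily large times, eventually $X_k\le1$, and $\int_0^\infty X_k\,dt<\infty$. Immigration prevents $X_k$ from staying at zero, so its upper limit is $1$.

\paragraph{Part (iv).}
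Fix a non-empty set $U$ that contains no neutral cycle and has $\lambda_i>0$ for all $i\in U$. Construct $X$ from independent Poisson random measures: one for the upward jumps of each component, and one for each edge $k\to i$. The latter produces attempted removals at $i$ at rate $a_{ik}X_k$. For each integer $n$, let $X^{(n)}$ be the LCP on $U$ that starts at time $n$ from the restriction of $X(n)$ and is driven by the same measures. By Lemma~\ref{L-survivor}, almost surely every $X^{(n)}$ has a survivor.

Suppose that $U\subseteq\Res$ and that $U$ is not attacked from $\Res\setminus U$. By the definition of $\Res$, it is not attacked from $\I$ either. By (iii), every attacker $k\notin U$ of $U$ has $\int_0^\infty X_k\,dt<\infty$, and so makes only finitely many attempted removals. For large $n$ the restriction of $X$ to $U$ therefore coincides with $X^{(n)}$ after time $n$. Then $U\cap\I\neq\emptyset$, contradicting $U\subseteq\Res$. This proves (iv), and the last assertion of the theorem is the case $U=\Res$. \qed

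\subsection{Proof of Theorem~\ref{T2}}

Suppose that $\P(\I=J,\,\Res=\emptyset)>0$. Then (a) holds by Theorem~\ref{T1}, and (b) holds by the definition of $\Res$. Let $U$ be the set of vertices outside $J$ that cannot be reached from $J$. It is not attacked from outside, and by (b) it receives no immigrants. If $U\ne\emptyset$, the last positive component in $U$ can never be removed, so $U$ contains a survivor. This contradiction proves (c).

Conversely, assume (a)--(c). For $i\in J$ let $h(i)\ge1$ be the rank of $\alpha_i$ among the distinct birth rates, in increasing order. Put $n_i=K^{h(i)}$, where $K$ is a large integer. With positive probability the process reaches the state $x$ with $x_i=n_i$ on $J$ and $x_k=0$ off $J$. Indeed, it can first raise the components in $J$ and then, by (c), remove the others in order of decreasing distance from $J$.

Run the $J$-screened process from $x$. By (b), the components outside $J\cup\partial J$ stay at zero. By (a) and~\eqref{means}, the quantity $b$ of Proposition~\ref{P-growth} for a component $i\in J$, with $\tau=\infty$, is at most
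\[
\sum_{j\in J:\,j\to i}a_{ij}\,\frac{n_j+\lambda_j/\alpha_j}{\alpha_i-\alpha_j}\le\frac{Cn_i}K .
\]
Hence $\P(\sigma_J=\infty)\ge1-C/K>0$ for large $K$. By Lemma~\ref{L-stage}(b) and~\eqref{compare}, with positive probability the original process keeps all components in $J$ positive and all others at most $1$ for ever. On this event $\I=J$ by Theorem~\ref{T1}(i), and $\Res=\emptyset$ by (b). \qed

\subsection{Proof of Theorem~\ref{T3}}

Suppose that $\I\ne\emptyset$. Then $\Res\neq V$, so $\Res$ contains no cycle and is empty by Theorem~\ref{T1}(iv). Thus $\I$ spans no edge and attacks every other vertex. It must consist of every second vertex, and $N$ is even. This proves the statement for odd $N$.

For general $N\ge3$ we construct a wave that travels backwards round the cycle. Rescale time so that $\alpha_i\equiv1$. Put $n=N-2$ and label the vertices so that $0\to1\to\dots\to n+1\to0$. For a state $x$ with $x_1,\dots,x_n>0$ put
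\[
r_0=x_1,\qquad r_k=\frac{x_{k+1}}{x_k}\quad(1\le k\le n-1),\qquad r_n=\log x_1 .
\]
Call $x$ \emph{$L$-ordered} for this labelling if $x_0\le1$, $x_{n+1}=0$, $r_n\ge1$, and
\[
r_k\ge L^{5(n-k)}r_{k+1}\qquad\text{for }0\le k\le n-1 .
\]

\begin{lemma}\label{L-wave}
There is $\gamma>0$ such that the following holds for all large $L$. Start from an $L$-ordered state, and let $\sigma$ be the first time at which one of $X_1,\dots,X_n$ vanishes. With probability at least $1-L^{-\gamma}$, we have $1\le\sigma<\infty$, and $X(\sigma)$ is $2L$-ordered after every label $k$ is replaced by $k+1$ modulo $N$.
\end{lemma}

There are $L$-ordered states with $x_0=0$ and $x_1,\dots,x_n$ as large as we like. For example, take an integer $K\ge L^{5n}$, a large $x_1$, and $r_k=K^{n-k}\lceil\log x_1\rceil$ for $1\le k\le n-1$. From any initial state the process can reach such a state: immigration makes $X_n$ and $X_{n+1}$ positive, then $X_0$ and $X_{n+1}$ are removed in this order, and the other components are raised.

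Now apply Lemma~\ref{L-wave} with $L,2L,4L,\dots$. For large $L$, all the steps succeed with probability at least $1-\sum_{j\ge0}(2^jL)^{-\gamma}>0$. Each step lasts at least one unit of time, and each vertex carries the label $n+1$ once in every $N$ steps. So every component vanishes at arbitrarily large times, and $\I=\emptyset$. \qed

\section{Proofs of lemmas}\label{sec-lemmas}

\subsection{Proof of Lemma~\ref{L-stage}}

The vertices in $R=V\setminus(S\cup\partial S)$ are not attacked from $S$, and attacks from $\partial S$ have been deleted. They therefore evolve autonomously. Conditionally on their whole trajectory, the components in $S$ form a process of the kind considered in Proposition~\ref{P-small}, with $\xi_i(t)=\sum_{j\in R}a_{ij}\tX_j(t)$. Thus, from any $S$-regular state $x$ and for all $p\in S$,
\begin{equation}\label{smallS}
\P\big(\sigma_S>t,\ \tX_p(t)\le m\big)\le Cx_p\big(me^{-\alpha_pt}\big)^{1/N}.
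\end{equation}
Taking $m=\eps e^{\alpha_pt}$ and using Fatou's lemma, we get
\[
\P\Big(\sigma_S=\infty,\ \lim_{t\to\infty}e^{-\alpha_pt}\tX_p(t)<\eps\Big)\le Cx_p\,\eps^{1/N}.
\]
Letting $\eps\to0$ proves (a).

For (b), fix $k\in\partial S$ and $p\in S$ with $p\to k$. For $m=2^\ell$, $\ell\ge0$, put
\[
H_m=\int_0^{\sigma_S}\tX_k(t)\,1_{\{m\le\tX_p(t)<2m\}}\,dt .
\]
To bound $\E H_m$, we restart the process at the first time when $\tX_p<2m$, if this happens before $\sigma_S$. So we may assume that $x_p<2m$.

Let $T=3N\alpha_p^{-1}\log m$. While $\tX_k=1$ and $\tX_p\ge m$, the death rate of $\tX_k$ is at least $a_{kp}m$. By~\eqref{levelone}, the interval $[0,T]$ contributes at most $(1+\lambda_kT)/(a_{kp}m)$ to $\E H_m$. By~\eqref{smallS}, the interval $(T,\infty)$ contributes at most
\[
Cm^2\int_T^\infty e^{-\alpha_pt/N}dt\le\frac Cm .
\]
Hence $\E H_m\le C(1+\ell)2^{-\ell}$. Summing over $\ell\ge0$ and $k\in\partial S$ proves (b). \qed

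\subsection{Proof of Lemma~\ref{L-survivor}}

We build a screened process with a changing set $S(t)$, and show that the expected number of changes is bounded uniformly in the initial state.

\paragraph{Step 1: the construction.}
Let $S(0)$ be the support of the initial state. While $S(t)=S$, the process $\tX$ moves as the $S$-screened process. After each jump we update $S$ as follows. First, if a component in $S$ has vanished, we \emph{dismiss} it from $S$. Then, as long as there is a vertex $v\notin S\cup\partial S$ with $\tX_v=1$, we \emph{recruit} the smallest such $v$ to $S$ and recompute $\partial S$.

After each update, the components are positive on $S$, at most $1$ on $\partial S$, and zero elsewhere. In particular, only members of $S$ cause removals. Let $K_v$ be the total number of times that $v$ is recruited.

\paragraph{Step 2: the number of recruitments.}
Call an attacker $j$ of $v$ \emph{mutual} if $v\to j$. Otherwise call it \emph{slow} if $\alpha_j<\alpha_v$, and \emph{dangerous} if $\alpha_j\ge\alpha_v$. Call a recruitment of $v$ \emph{successful} if $v$ is never dismissed afterwards, or if a dangerous attacker of $v$ is recruited before $v$ is next dismissed. We claim that, given the past, each recruitment is successful with probability at least $c$.

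At the moment of recruitment, $\tX_v=1$, and all attackers of $v$ are outside $S$ and so have size at most $1$. As long as $v\in S$, its mutual attackers lie in $\partial S$ and cannot be recruited. Let $\tau$ be the first time at which $v$ is dismissed or a dangerous attacker is recruited. Until $\tau$, the upward rate of $\tX_v$ is $\alpha_v\tX_v+\lambda_v$, and its downward rate is at most $\sum_{j\text{ slow}}a_{vj}\tX_j$.

Fix an integer $n$. Before $\tau$, and while the slow attackers have size at most $1$, the total rate at which $\tX_v$ jumps down or a slow attacker jumps up is at most $C$. So with probability at least $(\alpha_v/(\alpha_v+C))^n$, either a dangerous attacker is recruited while $v\in S$, or $\tX_v$ reaches $n$ before $\tau$ with all slow attackers of size at most $1$. In the latter case we apply Proposition~\ref{P-growth} from that moment until $\tau$. By~\eqref{means},
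\[
b\le\sum_{j\text{ slow}}a_{vj}\,\frac{1+\lambda_j/\alpha_j}{\alpha_v-\alpha_j},
\]
which does not depend on $n$. If $n$ is a large enough constant, then with probability at least $1/2$ the component $\tX_v$ stays positive up to and including $\tau$. This proves the claim.

The periods that $v$ spends in $S$ are disjoint, and at most one of them is infinite. So there are at most $1+\sum_{j\text{ dangerous}}K_j$ successful recruitments of $v$, and the claim gives
\begin{equation}\label{recursion}
c\,\E K_v\le1+\sum_{j\text{ dangerous for }v}\E K_j .
\end{equation}
The edges $j\to v$ with $j$ dangerous for $v$ form an acyclic graph, since a cycle of such edges would be neutral. By induction along this graph, \eqref{recursion} yields $\E K_v\le C$ for all $v$.

\paragraph{Step 3: conclusion.}
The number of maximal intervals on which $S(t)$ is constant is at most $1+N+2\sum_vK_v$, and so has expectation at most $C$. Each such interval starts from an $S$-regular state and ends no later than the corresponding time $\sigma_S$. By Lemma~\ref{L-stage}(b) and the strong Markov property,
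\[
\E\int_0^\infty\nu(t)\,dt\le C .
\]
Moreover, $S(t)$ is eventually constant. Its final value is not empty, because an immigrant arriving when $S=\emptyset$ is recruited. So $\tX$ has a survivor almost surely, and~\eqref{jensen} gives $\P_x(\I\ne\emptyset)\ge c$ for all $x$. The event $\{\I\ne\emptyset\}$ is invariant under time shifts, so by L\'evy's zero--one law it has probability one. \qed

\subsection{Proof of Lemma~\ref{L-wave}}

We work with the $S$-screened process for $S=\{1,\dots,n\}$, so that $\partial S=\{n+1\}$, and write $\sigma=\sigma_S$. Call an event \emph{likely} if its probability is at least $1-CL^{-c}$. Put
\[
y_k(t)=e^{-t}\tX_k(t),\qquad \hat x_0=1,\qquad \hat x_k=x_k\quad(1\le k\le n),
\]
so that $r_k=\hat x_{k+1}/\hat x_k$ for $0\le k\le n-1$. Put also
\[
t_1=r_{n-1}/L^2\ge L^3,\qquad t_2=L^2r_{n-1},\qquad a=a_{n,n-1}.
\]

\paragraph{Step 1: the components $0,\dots,n-1$.}
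The component $\tX_0$ is a linear birth process with immigration, started from $0$ or $1$. By the maximal inequality for~\eqref{super}, it is likely that $y_0(t)\le L$ for all $t$. Let $\tau$ be the time at which $\tX_0$ reaches $m=\lceil\sqrt L\,\rceil$, and let $\theta=\min(\lambda_0,1)/2$. Then
\[
\E e^{\theta\tau}\le\prod_{j=0}^{m-1}\frac{j+\lambda_0}{j+\lambda_0-\theta}\le Cm^\theta ,
\]
so $\tau\le\log L$ is likely. By Proposition~\ref{P-growth} it is also likely that $\tX_0(t)\ge e^{t-\tau}$ for all $t\ge\tau$.

For $1\le k\le n-1$ we apply Proposition~\ref{P-growth} on $[0,t_2]$. By~\eqref{means},
\[
b\le Ct_2\hat x_{k-1}=Cx_kL^2r_{n-1}/r_{k-1}\le Cx_k/L^3,
\]
and $x_k\ge L^5$. So it is likely that $x_k/2\le y_k(t)\le2x_k$ on $[0,t_2]$. Altogether, it is likely that $\tX_1,\dots,\tX_{n-1}$ are positive on $[0,t_2]$ and that
\begin{equation}\label{tube}
\hat x_k/L\le y_k(t)\le L\hat x_k\qquad\text{for }\log L\le t\le t_2,\quad0\le k\le n-1 .
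\end{equation}

\paragraph{Step 2: the time $\sigma$.}
Apply Proposition~\ref{P-growth} to $\tX_n$ on $[0,t_1]$, with $b\le Ct_1\hat x_{n-1}=Cx_n/L^2$. It is likely that
\begin{equation}\label{early}
y_n(t)\ge x_n/2>L\qquad\text{for }0\le t\le t_1 .
\end{equation}
By~\eqref{means} and Markov's inequality, it is likely that $a\int_0^\sigma y_{n-1}(t)\,dt\le\sqrt L\,x_n$. If $\sigma\ge t_2$, then~\eqref{tube} would make the left-hand side at least $aLx_n/2$, which is impossible for large $L$. So it is likely that $t_1<\sigma<t_2$ and $\tX_n(\sigma)=0$.

\paragraph{Step 3: the new state.}
After relabelling, the state $x'$ at time $\sigma$ has
\[
x'_0=\tX_{n+1}(\sigma)\le1,\qquad x'_{n+1}=0,\qquad x'_{k+1}=\tX_k(\sigma)\quad(0\le k\le n-1).
\]
Let $r'_k$ be the corresponding quantities. By~\eqref{tube}, $r'_k/r_{k-1}\in[L^{-2},L^2]$ for $1\le k\le n-1$, and $|r'_n-\sigma|\le\log L$. Since $t_1<\sigma<t_2$, it follows that
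\[
\frac{r_{k-1}}{2L^2}\le r'_k\le2L^2r_{k-1}\qquad\text{for }1\le k\le n .
\]
In particular, $r'_n\ge L^3r_n/2\ge1$. For $1\le k\le n-1$ and large $L$,
\[
\frac{r'_k}{r'_{k+1}}\ge\frac{L^{5(n-k)+5}}{4L^4}\ge(2L)^{5(n-k)} .
\]
Finally, $r_0=e^{r_n}$ and $r'_0=e^{r'_n}$, so for large $L$
\[
\frac{r'_0}{r'_1}\ge\frac{\exp(r'_n-r_n)}{2L^2}\ge\frac{\exp(L^3/2-1)}{2L^2}\ge(2L)^{5n}.
\]
Thus it is likely that $x'$ is $2L$-ordered.

\paragraph{Step 4: return to the original process.}
Let $\rho$ be the first time at which $\tX_n(t)\le Le^{t/2}$. By~\eqref{early} and Step~2, it is likely that $t_1<\rho\le\sigma$. By~\eqref{levelone},
\[
\E\int_0^\rho\nu(t)\,dt\le\frac1L\,\E\int_0^\infty e^{-t/2}\tX_n(t)\tX_{n+1}(t)\,dt\le\frac CL .
\]
Next, apply~\eqref{means} to $\tX_n$ from time $\rho$. By Markov's inequality it is likely that
\[
a\int_\rho^\sigma e^{-(t-\rho)}\tX_{n-1}(t)\,dt\le L^2e^{\rho/2}.
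\]
By~\eqref{tube} the left-hand side is at least $a(\sigma-\rho)e^\rho/L$. Since $\rho\ge L^3$, we get $\sigma-\rho\le1/L$ for large $L$. As $\nu\le1$, it is therefore likely that $\int_0^\sigma\nu(t)\,dt\le2L^{-1/2}$. By~\eqref{compare}, the conclusions of Steps 2 and 3 hold for $X$ with probability at least $1-CL^{-c}$, which proves the lemma. \qed

\section{Appendix: deciding whether the process settles}

When $G$ has neutral cycles, Theorem~\ref{T2} decides whether the process settles with positive probability, but we give no general criterion for it to settle almost surely. Unless $\mathrm P=\mathrm{NP}$, no such criterion can be checked in polynomial time.

\begin{proposition}
Let $\alpha_i=\lambda_i=X_i(0)=1$ for all $i$, and let $a_{ij}\in\{0,1\}$. Deciding from $G$ whether the LCP settles almost surely is coNP-hard.
\end{proposition}

\begin{proof}
Take a Boolean formula in conjunctive normal form. For each variable introduce two vertices, one for each of its literals, which attack each other. For each clause introduce a vertex that is attacked by the literals of that clause. Add a directed triangle, each vertex of which is attacked by all the clause vertices.

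The literal and clause vertices evolve autonomously and contain no neutral cycle. By Theorem~\ref{T1}, their survivors are one literal from each pair, which defines a truth assignment, and exactly those clauses that this assignment violates. By Theorem~\ref{T2}, every assignment has positive probability.

If some clause vertex survives, the triangle lies in $\I\cup\partial\I$ and the process settles. If none survives, settling would require the triangle to have a kernel, which it does not. So the process settles almost surely if and only if the formula is unsatisfiable.
\end{proof}

\end{document}
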